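\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}

\title{A Near-Linear Time Exact Algorithm for Multiscale Changepoint Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact computation of the simultaneous multiscale changepoint estimator (SMUCE) of Frick, Munk and Sieling for a Gaussian mean. This estimator is the least squares fit among the step functions with the fewest jumps whose residuals pass a test on every subinterval of every segment. There are of order $n^2$ tests, there can be of order $n^2$ candidate segments, and the existing exact algorithms take quadratic time in the worst case. We give a deterministic algorithm that computes SMUCE, with all of its constraints, in $O(n\log^3 n)$ arithmetic operations on every input. Within the same time we obtain the projections of its confidence set onto each changepoint and each coordinate of the signal, and all minimal intervals of significance. For the related estimator FDRSeg, we lower the worst case cost from $O(n^3)$ to $O(n^2\log^3 n)$. Finally, we show that computing the confidence band this fast for critical values of arbitrary shape would give a near-linear algorithm for verifying a $(\max,+)$-convolution.
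\end{abstract}

\section{Introduction}

Fitting a step function to a sequence is one of the oldest computational problems in statistics, dating to \cite{Fisher} and \cite{Bellman}. Much recent work asks for a finite sample statement of uncertainty along with the fit. Multiscale methods supply one by testing the residuals on all intervals at once, and this makes them expensive on long sequences. We show that for the best known method of this kind, quadratic cost can be avoided without changing the estimator.

Specifically, suppose that
\[
Y_t=\mu_t+\varepsilon_t,\qquad t=1,\dots,n,
\]
where the $\varepsilon_t$ are independent $N(0,\sigma^2)$ and $\mu$ is piecewise constant. SMUCE \citep{FMS} calls a step function feasible if its residuals pass the multiscale test of \cite{DS} within each segment. It finds the smallest number $\hat K$ of changepoints of a feasible function, and returns the least squares fit among the feasible functions with $\hat K$ changepoints. The probability that $\hat K$ exceeds the true number is at most a prescribed $\alpha$, and the same set of functions yields confidence intervals for the changepoints and a band for the signal.

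What is known about the cost of such estimators is as follows. Residual constraints of this type go back to \cite{DK}. They were combined with dynamic programming by \cite{DHK} and \cite{FMS}. These programs are fast when all feasible segments are short, but take order $n^2$ operations in the worst case. For FDRSeg \citep{LMS}, whose critical values depend on the length of the segment, the worst case bound is cubic. A common remedy is to test only a sparse system of intervals \citep{Walther,PSM,LGM}. This changes the estimator, and the least squares step can still require quadratically many comparisons. Methods that report intervals of significance also thin their search, either by sampling candidate intervals \citep{NSP} or by fixing a sparse family in advance \citep{JW}.

Two other lines of work are close to ours. \cite{BEH} maximize a quasiconvex function of the length and the sum of an interval in linear time. This evaluates the constraints of one segment, so a doubling search gives $\hat K$ in near-linear time. It does not give the fit, for which overlapping segments with different constraints must be compared. For segmentation without multiscale constraints, pruning is effective in practice \citep{PELT,Rigaill,FPOP}, although the worst case bounds in those papers are quadratic. To our knowledge, no exact algorithm for SMUCE with a subquadratic worst case has been given.

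Our main result, Theorem~\ref{thm:main}, computes SMUCE in $O(n\log^3 n)$ operations for every data vector. Since the data must be read, this determines the complexity of the problem up to a polylogarithmic factor. The proof rests on a simple observation: \emph{the mean of a feasible segment satisfies every constraint that covers nearly all of that segment}. If each end of a segment moves within a short block, the constraints that couple the two ends can therefore be dropped from the least squares step. We partition the candidate segments into such pairs of blocks and treat each pair in time nearly linear in the length of the blocks.

We then turn to inference. Theorem~\ref{thm:conf} computes the confidence statements of SMUCE and all minimal intervals of significance within the same time. Theorem~\ref{thm:fdrseg} saves a factor of almost $n$ for FDRSeg. Proposition~\ref{prop:hard} explains why a condition on the shape of the critical values appears in these results.

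Several ingredients are borrowed. We represent costs as functions of the level of the last segment, as in \cite{Rigaill} and \cite{FPOP}. Our partition into well separated dyadic squares is of the kind used in fast multipole methods \citep{GR}. The data structure of Section~\ref{sec:sweep} is an event driven sweep in the style of kinetic data structures \citep{BGH} and of the fused lasso path algorithm \citep{Hoefling}.

\section{The Statistical and Computational Setting}\label{sec:setting}

Let $S_j=Y_1+\dots+Y_j$, with $S_0=0$, and write $(i,j]=\{i+1,\dots,j\}$. Given critical values $g(1),\dots,g(n)$, the constraint of the interval $(i,j]$ on a level $\theta$ is
\[
|S_j-S_i-(j-i)\theta|\le g(j-i).
\]
Equivalently, $b^-(i,j)\le\theta\le b^+(i,j)$, where $b^\pm(i,j)=\{S_j-S_i\pm g(j-i)\}/(j-i)$. The levels permitted on a segment $(r,p]$ form the set
\[
\Theta(r,p)=[L(r,p),U(r,p)],\quad
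L(r,p)=\max_{r\le i<j\le p}b^-(i,j),\quad
U(r,p)=\min_{r\le i<j\le p}b^+(i,j).
\]
Computing $\Theta(r,p)$ means computing both $L(r,p)$ and $U(r,p)$, and we put $\Theta(r,r)=\R$. The segment is \emph{feasible} if $L(r,p)\le U(r,p)$. Subsegments of a feasible segment are feasible, and single points are feasible if $g(1)\ge0$.

A \emph{feasible fit} with $K$ changepoints consists of $0=\tau_0<\dots<\tau_{K+1}=n$ and levels $\theta_k\in\Theta(\tau_{k-1},\tau_k)$. As in the dynamic program of \cite{FMS}, the constraints are imposed segment by segment. Let $\hat K$ be the smallest possible $K$, and let $\mathcal C$ be the set of feasible fits with $\hat K$ changepoints. We wish to compute
\begin{equation}\label{eq:smuce}
\hat\mu\in\operatorname*{argmin}_{\mu\in\mathcal C}\ \sum_{t=1}^n(Y_t-\mu_t)^2 .
\end{equation}
SMUCE is the case
\begin{equation}\label{eq:g}
g(\ell)=\sigma\ell^{1/2}\left[q+\{2\log(en/\ell)\}^{1/2}\right],
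\end{equation}
where $q$ is the $1-\alpha$ quantile of
\[
\max_{0\le i<j\le n}\left[\frac{|\varepsilon_{i+1}+\dots+\varepsilon_j|}{\sigma(j-i)^{1/2}}-\Big\{2\log\frac{en}{j-i}\Big\}^{1/2}\right].
\]
The term $(i,j)=(0,n)$ shows that $q+2^{1/2}\ge\Phi^{-1}(1-\alpha/2)>0$.

We use only two properties of the critical values.
\begin{enumerate}
\item[(G1)] The second difference $g(\ell+1)-2g(\ell)+g(\ell-1)$ is nondecreasing in $\ell\in\{2,\dots,n-1\}$.
\item[(G2)] We have $g\ge0$, and there is an integer $B\ge1$ such that $g(k)\le g(\ell)/2$ whenever $Bk\le\ell$.
\end{enumerate}
The unpenalized values $g(\ell)=\lambda\ell^{1/2}$, $\lambda>0$, have both properties with $B=4$. So do those of SMUCE, for a larger $B$.

\begin{lemma}\label{lem:g}
The function \eqref{eq:g} satisfies (G1) if $q\ge-2^{1/2}$. If $q+2^{1/2}\ge\delta>0$, it satisfies (G2) with $B$ depending only on $\delta$. For $q\ge0$ one may take $B=64$.
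\end{lemma}

The proof is in Appendix~\ref{app:g}. We count arithmetic operations, square roots and comparisons of real numbers at unit cost, and we take $g$ to be given as a table. None of our running times depends on a distributional assumption about $Y$.

Evaluating the constraints quickly is only part of the problem, because the set $\mathcal C$ can itself be large. For example, let $g>0$ and $Y_t=\beta t$ with $\beta>0$. A segment of length $m\ge2$ is then feasible exactly when
\[
\beta\le\beta_m:=\min_{1\le\ell<m}\frac{2g(\ell)}{\ell(m-\ell)},
\]
and $\beta_m$ decreases strictly in $m$. Take $\beta=\beta_m$ with $m=\lfloor 2n/5\rfloor$ and $n$ large. Then $\hat K=2$, and $\binom{3m-n+2}{2}$ different middle segments occur in $\mathcal C$. Any program that inspects each candidate segment takes quadratic time on this input.

\section{Separable Constraints and the Multiscale Estimator}\label{sec:method}

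This section first reduces \eqref{eq:smuce} to a recursion. We then explain how the constraints are evaluated and how they separate, and we end with the main theorem. We assume $g\ge0$ except in Proposition~\ref{prop:window}.

Let $\rho(p)$ be the smallest $r$ for which $(r,p]$ is feasible. Then $\rho$ is nondecreasing, and for $r<p$ the segment $(r,p]$ is feasible exactly when $r\ge\rho(p)$. Let $\kappa(p)$ be the least number of feasible segments that partition $(0,p]$. This is also nondecreasing, so
\[
\kappa(0)=0,\qquad\kappa(p)=\kappa(\rho(p))+1,\qquad\hat K=\kappa(n)-1 .
\]
Put $R_k=\max\{p\le n:\kappa(p)\le k\}$. For $1\le k\le\hat K$, the segment $(R_{k-1},R_k+1]$ is infeasible. Every feasible fit therefore has a changepoint in each of the disjoint sets $(R_{k-1},R_k]$, and these sets certify the value of $\hat K$.

Up to the sum of the $Y_t^2$, the cost of a feasible segment is
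\[
c(r,p)=\min_{\theta\in\Theta(r,p)}\left\{(p-r)\theta^2-2\theta(S_p-S_r)\right\}.
\]
Let $F(p)$ be the least total cost of a partition of $(0,p]$ into $\kappa(p)$ feasible segments. A segment $(r,p]$ ends such a partition exactly when $r\ge\rho(p)$ and $\kappa(r)=\kappa(p)-1$. Writing $\bar\rho(p)=R_{\kappa(p)-1}$, we obtain $F(0)=0$ and
\begin{equation}\label{eq:dp}
F(p)=\min_{r:\,(r,p)\in\mathcal A}\{F(r)+c(r,p)\},\qquad
\mathcal A=\{(r,p):1\le p\le n,\ \rho(p)\le r\le\bar\rho(p)\}.
\end{equation}
Backtracking from $F(n)$ gives $\hat\mu$.

Let $N$ be the smallest power of two greater than $n$. For $s\in\{1,2,4,\dots,N\}$, a \emph{block} of size $s$ is a set $\{as,\dots,(a+1)s-1\}$ with integer $0\le a<N/s$. A \emph{square} of side $s$ is a product of two blocks of size $s$.

\begin{definition}
A set of pairs $(r,p)$ is $C$-thin if, for every $s$, it meets at most $CN/s$ squares of side $s$.
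\end{definition}

A \emph{chain}, meaning a sequence of pairs that is nondecreasing in both coordinates, is $2$-thin. The constraints can be evaluated quickly on any thin set.

\begin{proposition}\label{prop:window}
Assume (G1). After preprocessing in $O(n\log^2n)$ time and memory, the following hold.
\begin{enumerate}
\item[(a)] Given $\Theta(r,p)$, either of $\Theta(r-1,p)$ and $\Theta(r,p+1)$ can be computed in $O(\log^2n)$ time. We call this an extension.
\item[(b)] A sequence of $O(Cn)$ requests for $\Theta(r,p)$ whose pairs form a $C$-thin set can be answered in $O(Cn\log^3n)$ total time with $O(Cn)$ further memory. Each request may depend on the earlier answers.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:window}. Part (b) gives $\rho$ as follows. Start at $(r,p)=(0,1)$. If $(r,p]$ is feasible, record $\rho(p)=r$ and increase $p$; otherwise increase $r$. The at most $2n$ requests form a chain. Hence $\rho$, $\kappa$ and $\bar\rho$ are found in $O(n\log^3n)$ time.

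The set $\mathcal A$ need not be thin, as the example of Section~\ref{sec:setting} shows. We therefore cut it into pieces that can be treated in bulk.

\begin{definition}
A square $I\times J$ of side $s$ is good if $I\times J\subset\mathcal A$ and either $s=1$ or $\min J-\max I\ge Bs$. Its corner is $(i_*,j_*)=(\max I,\min J)$.
\end{definition}

\begin{lemma}[Separation of the constraints]\label{lem:sep}
Assume (G2). If $(r,p)$ lies in a good square with corner $(i_*,j_*)$, then
\[
c(r,p)=\min_{\theta\in\Theta(r,j_*)\cap\Theta(i_*,p)}\left\{(p-r)\theta^2-2\theta(S_p-S_r)\right\}.
\]
\end{lemma}

\begin{proof}
The case $s=1$ is trivial, so let $s>1$. Put $\Theta'=\Theta(r,j_*)\cap\Theta(i_*,p)$. Then $\Theta(r,p)=\Theta'\cap\Theta''$, where $\Theta''$ is the interval defined by the constraints $(i,j]$ with $r\le i<i_*$ and $j_*<j\le p$. We claim that $\Theta''$ contains the mean $\bar Y=(S_p-S_r)/(p-r)$.

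Fix such an $(i,j]$ and put $\ell_1=i-r$, $\ell=j-i$ and $\ell_2=p-j$. Since $\ell_1,\ell_2<s$ and $\ell\ge Bs$, condition (G2) gives $g(\ell_1)+g(\ell_2)\le g(\ell)$, where $g(0)=0$. The segment $(r,p]$ is feasible, so we can pick $\theta_0\in\Theta(r,p)$. Let $e_1$, $e$ and $e_2$ be the sums of $Y_t-\theta_0$ over $(r,i]$, $(i,j]$ and $(j,p]$. Then
\[
\Big|\sum_{t\in(i,j]}(Y_t-\bar Y)\Big|
=\frac{|(\ell_1+\ell_2)e-\ell(e_1+e_2)|}{\ell_1+\ell+\ell_2}
\le\frac{(\ell_1+\ell_2)g(\ell)+\ell\{g(\ell_1)+g(\ell_2)\}}{\ell_1+\ell+\ell_2}
\le g(\ell),
\]
which proves the claim.

The minimizer over $\Theta'$ is the point of $\Theta'$ nearest to $\bar Y$. It lies between $\bar Y$ and $\theta_0$, both of which belong to $\Theta''$. It therefore lies in $\Theta(r,p)$, and the two minima agree.
\end{proof}

Thus, on a good square, each end of the segment restricts the level separately. The next two propositions show that few good squares are needed and that each is cheap. They are proved in Appendices~\ref{app:partition} and~\ref{app:square}.

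\begin{proposition}\label{prop:partition}
The maximal good squares partition $\mathcal A$. At most $2(B+8)N/s$ of them have side $s$, and their corners form a $5(B+8)$-thin set. Given $\rho$ and $\bar\rho$, they can be listed in $O(Bn\log n)$ time.
\end{proposition}

\begin{proposition}\label{prop:square}
Assume (G2), and let $I\times J$ be a good square of side $s$. Suppose that we know $F(r)$ and $\Theta(r,j_*)$ for $r\in I$, and $\Theta(i_*,p)$ for $p\in J$. Then the values $\min_{r\in I}\{F(r)+c(r,p)\}$ for all $p\in J$, with minimizing $r$ and $\theta$, can be computed in $O(s\log^2n)$ time and memory.
\end{proposition}

\begin{theorem}[Exact computation in near-linear time]\label{thm:main}
Assume (G1) and (G2). For every $Y\in\R^n$, a solution of \eqref{eq:smuce} can be computed deterministically in $O(Bn\log^3n)$ time and $O(Bn+n\log^2n)$ memory. In particular, at any fixed level $\alpha\in(0,1)$, SMUCE with all $\binom{n+1}{2}$ interval constraints can be computed in $O(n\log^3n)$ time.
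\end{theorem}

\begin{proof}
Compute $\rho$, $\kappa$ and $\bar\rho$ as above, and list the maximal good squares. By Propositions~\ref{prop:partition} and~\ref{prop:window}(b), the sets $\Theta(i_*,j_*)$ at all corners cost $O(Bn\log^3n)$ time.

Every $(r,p)\in\mathcal A$ has $\kappa(r)=\kappa(p)-1$. Hence $\kappa$ is constant on each of the two blocks of a good square $I\times J$. Process the maximal good squares in increasing order of the value of $\kappa$ on $J$, keeping a running minimum for each $F(p)$. When $I\times J$ is reached, all squares that contribute to $F(r)$ for $r\in I$ have been processed, so these values are final. Starting from the corner, $2(s-1)$ extensions give $\Theta(r,j_*)$ for $r\in I$ and $\Theta(i_*,p)$ for $p\in J$. Proposition~\ref{prop:square} then gives the contribution of the square to \eqref{eq:dp}. Since the squares partition $\mathcal A$, this computes $F$, and the stored minimizers give $\hat\mu$.

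A square of side $s$ costs $O(s\log^2n)$ time. There are $O(Bn/s)$ squares for each of $O(\log n)$ values of $s$, so the total is $O(Bn\log^3n)$. The working memory of a square is released after its use. The last assertion follows from Lemma~\ref{lem:g} with $\delta=\Phi^{-1}(1-\alpha/2)$.
\end{proof}

The output is the estimator itself, so its statistical guarantees carry over unchanged. The constraints dropped in Lemma~\ref{lem:sep} still take part in deciding which segments are feasible. They are only irrelevant to the best level on a segment already known to be feasible.

\section{Confidence Statements, Local Calibration and Hardness}\label{sec:further}

We now apply Proposition~\ref{prop:window} to the confidence set $\mathcal C$ and to FDRSeg, and then examine the role of (G1). The proofs for this section are in Appendix~\ref{app:further}.

\subsection{Confidence Intervals, Bands and Intervals of Significance}

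With the critical values \eqref{eq:g}, the true signal is a feasible fit with probability at least $1-\alpha$. On that event, every infeasible segment $(r,p]$ has a true changepoint $\tau$ with $r<\tau<p$. The inclusion-minimal infeasible segments are thus the sharpest statements about location that the test provides. For $g(\ell)=\lambda\ell^{1/2}$, they are the intervals that narrowest significance pursuit \citep{NSP} seeks in the piecewise constant model, when neither the candidates nor their subintervals are thinned.

\begin{theorem}\label{thm:conf}
Assume (G1) and $g\ge0$. Each of the following can be computed in $O(n\log^3n)$ time:
\begin{enumerate}
\item[(a)] all inclusion-minimal infeasible segments;
\item[(b)] for every $k$, the set of positions of the $k$th changepoint among the fits in $\mathcal C$;
\item[(c)] for every $t$, the set $\{\mu_t:\mu\in\mathcal C\}$, which is a union of at most two intervals.
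\end{enumerate}
\end{theorem}

Our descriptions of the sets in (b) and (c) follow \cite{FMS} and \cite{PSM}. The new part is the running time.

\subsection{Critical Values that Depend on the Segment}

FDRSeg \citep{LMS} is defined as in \eqref{eq:smuce}, except that a segment of length $m$ is tested with
\[
g_m(\ell)=\sigma\ell^{1/2}\left[q_m+\{2\log(em/\ell)\}^{1/2}\right],\qquad1\le\ell\le m .
\]
Here $q_m$ is a quantile of a statistic that is never below $-2^{1/2}$. The bounds for one length cannot be reused for another, which is the source of the cubic cost.

\begin{theorem}\label{thm:fdrseg}
Given $q_1,\dots,q_n\ge-2^{1/2}$, FDRSeg with all interval constraints can be computed exactly in $O(n^2\log^3n)$ time.
\end{theorem}

\subsection{Critical Values of Arbitrary Shape}

To verify an upper bound on a $(\max,+)$-convolution is to decide, for given real sequences, whether
\begin{equation}\label{eq:conv}
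x_i+y_j\le z_{i+j}\qquad\text{for all }1\le i,j\le m .
\end{equation}
This problem is studied by \cite{Cygan}, and we know of no near-linear algorithm for it. Their reduction to maximum consecutive subsums adapts to our setting.

\begin{proposition}\label{prop:hard}
From an instance of \eqref{eq:conv} one can construct, in $O(m)$ time, data of length $n=2m-1$ and critical values satisfying (G2) with $B=4$, such that $\hat K=0$ and the lower limit of the band in Theorem~\ref{thm:conf}(c) is at most zero exactly when \eqref{eq:conv} holds.
\end{proposition}

Removing (G1) from Theorem~\ref{thm:conf}(c) would therefore decide \eqref{eq:conv} in $O(m\log^3m)$ time.

\section{Implementation by an Envelope Sweep}\label{sec:sweep}

Propositions~\ref{prop:window} and~\ref{prop:square} use the same data structure. In both, we repeatedly minimize over a list of items, and the objective has an integer parameter $t$ and a real parameter $z$. The objective becomes less convex as $t$ grows. As a result, an item that stops contributing to the minimum never contributes again, and one sweep over $t$ records all the lower envelopes.

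Let $E_1,\dots,E_m$ be nonempty compact intervals, possibly points, with $\max E_e\le\min E_{e+1}$. Let $h_e$ be continuous on $E_e$, and let $w_1,\dots,w_T$ be continuous on $\bigcup_eE_e$. Define
\begin{equation}\label{eq:phi}
\phi_e(t,z)=\min_{x\in E_e}\{h_e(x)+w_t(x)-zx\}.
\end{equation}
For $d<e$, define the breakpoint
\[
z_{de}(t)=\sup\{z:\phi_d(t,z)\le\phi_e(t,z)\}\in[-\infty,\infty].
\]

\begin{lemma}[Envelope sweep]\label{lem:sweep}
Suppose that $m,T=O(n)$, that each $w_t-w_{t+1}$ is the restriction of a finite convex function on $\R$, and that each $z_{de}(t)$ can be computed in constant time. In $O(m\log n)$ time and memory one can build a structure which, given $t$, returns in $O(\log n)$ time a search tree of depth $O(\log n)$ with the following properties.
\begin{enumerate}
\item[(i)] The tree holds items $e_1<\dots<e_k$, each stored with its successor.
\item[(ii)] The breakpoints $\zeta_u=z_{e_ue_{u+1}}(t)$, $1\le u<k$, increase strictly.
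\item[(iii)] With $\zeta_0=-\infty$ and $\zeta_k=\infty$, we have $\phi_{e_u}(t,z)=\min_{1\le e\le m}\phi_e(t,z)$ for all real $z$ with $\zeta_{u-1}<z\le\zeta_u$.
\end{enumerate}
In particular, a minimizing item for any $(t,z)$ is found in $O(\log n)$ time.
\end{lemma}

The proof is in Appendix~\ref{app:sweep}. For the constraints, the items are the right endpoints of intervals, $t$ indexes the left endpoint, and the convexity hypothesis is (G1). For the least squares step, the items are parabolic arcs and $t$ indexes the right end of the segment.

\section{Discussion}

Three questions remain open. First, SMUCE is also defined for other exponential families, and our theorems cover only a Gaussian mean. For Poisson or binomial data, the critical value for an interval sum depends on the level, so the reduction of the constraints to \eqref{eq:phi} does not apply.

Second, we do not know whether FDRSeg can be computed in subquadratic time. Its critical values depend on both ends of the segment through the length $m$, and we have no analogue of Lemma~\ref{lem:sep} for it.

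Third, our bounds count exact operations on real numbers. We have not implemented the algorithm or analyzed rounding errors, and we have not optimized the constants or the power of the logarithm. When all segments are short, the existing programs are already fast and may well remain preferable.

\begin{thebibliography}{99}
\small
\bibitem[Basch et~al.(1999)]{BGH} J.~Basch, L.~J. Guibas and J.~Hershberger. Data structures for mobile data. \emph{J. Algorithms}, 31:1--28, 1999.
\bibitem[Bellman(1961)]{Bellman} R.~Bellman. On the approximation of curves by line segments using dynamic programming. \emph{Commun. ACM}, 4:284, 1961.
\bibitem[Bernholt et~al.(2009)]{BEH} T.~Bernholt, F.~Eisenbrand and T.~Hofmeister. Constrained Minkowski sums: a geometric framework for solving interval problems in computational biology efficiently. \emph{Discrete Comput. Geom.}, 42:22--36, 2009.
\bibitem[Cygan et~al.(2019)]{Cygan} M.~Cygan, M.~Mucha, K.~W\c{e}grzycki and M.~W{\l}odarczyk. On problems equivalent to $(\min,+)$-convolution. \emph{ACM Trans. Algorithms}, 15:14, 2019.
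\bibitem[Davies et~al.(2012)]{DHK} L.~Davies, C.~H\"ohenrieder and W.~Kr\"amer. Recursive computation of piecewise constant volatilities. \emph{Comput. Statist. Data Anal.}, 56:3623--3631, 2012.
\bibitem[Davies and Kovac(2001)]{DK} P.~L. Davies and A.~Kovac. Local extremes, runs, strings and multiresolution. \emph{Ann. Statist.}, 29:1--65, 2001.
\bibitem[D\"umbgen and Spokoiny(2001)]{DS} L.~D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.}, 29:124--152, 2001.
\bibitem[Fisher(1958)]{Fisher} W.~D. Fisher. On grouping for maximum homogeneity. \emph{J. Amer. Statist. Assoc.}, 53:789--798, 1958.
\bibitem[Frick et~al.(2014)]{FMS} K.~Frick, A.~Munk and H.~Sieling. Multiscale change point inference. \emph{J. R. Stat. Soc. B}, 76:495--580, 2014.
\bibitem[Fryzlewicz(2024)]{NSP} P.~Fryzlewicz. Narrowest significance pursuit: inference for multiple change-points in linear models. \emph{J. Amer. Statist. Assoc.}, 119:1633--1646, 2024.
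\bibitem[Greengard and Rokhlin(1987)]{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.}, 73:325--348, 1987.
\bibitem[Hoefling(2010)]{Hoefling} H.~Hoefling. A path algorithm for the fused lasso signal approximator. \emph{J. Comput. Graph. Statist.}, 19:984--1006, 2010.
\bibitem[Jang and Walther(2024)]{JW} J.~Jang and G.~Walther. Fast and optimal changepoint detection and localization using Bonferroni triplets. arXiv preprint, 2024.
\bibitem[Killick et~al.(2012)]{PELT} R.~Killick, P.~Fearnhead and I.~A. Eckley. Optimal detection of changepoints with a linear computational cost. \emph{J. Amer. Statist. Assoc.}, 107:1590--1598, 2012.
\bibitem[Li et~al.(2019)]{LGM} H.~Li, Q.~Guo and A.~Munk. Multiscale change-point segmentation: beyond step functions. \emph{Electron. J. Stat.}, 13:3254--3296, 2019.
\bibitem[Li et~al.(2016)]{LMS} H.~Li, A.~Munk and H.~Sieling. FDR-control in multiscale change-point segmentation. \emph{Electron. J. Stat.}, 10:918--959, 2016.
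\bibitem[Maidstone et~al.(2017)]{FPOP} R.~Maidstone, T.~Hocking, G.~Rigaill and P.~Fearnhead. On optimal multiple changepoint algorithms for large data. \emph{Stat. Comput.}, 27:519--533, 2017.
\bibitem[Pein et~al.(2017)]{PSM} F.~Pein, H.~Sieling and A.~Munk. Heterogeneous change point inference. \emph{J. R. Stat. Soc. B}, 79:1207--1227, 2017.
\bibitem[Rigaill(2015)]{Rigaill} G.~Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with $1$ to $K_{\max}$ change-points. \emph{J. Soc. Fr. Stat.}, 156:180--205, 2015.
\bibitem[Sarnak and Tarjan(1986)]{ST} N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Commun. ACM}, 29:669--679, 1986.
\bibitem[Sharir and Agarwal(1995)]{SA} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.
\bibitem[Walther(2010)]{Walther} G.~Walther. Optimal and fast detection of spatial clusters with scan statistics. \emph{Ann. Statist.}, 38:1010--1033, 2010.
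\end{thebibliography}

\appendix

\section{Proof of Lemmas \ref{lem:g} and \ref{lem:sweep}}

\subsection{Proof of Lemma \ref{lem:g}}\label{app:g}

\begin{proof}
For real $0<x\le n$, write $g(x)=\sigma x^{1/2}\psi(w)$, where $w=\log(en/x)\ge1$ and $\psi(w)=q+(2w)^{1/2}\ge0$. The derivative of $x^af(w)$ is $x^{a-1}\{af(w)-f'(w)\}$. Using this three times gives
\[
g'''(x)=\sigma x^{-5/2}\left(\tfrac38\psi+\tfrac14\psi'-\tfrac32\psi''-\psi'''\right).
\]
The first two terms are nonnegative, and
\[
-\tfrac32\psi''-\psi'''=\tfrac38\,2^{1/2}\left(w^{-3/2}-w^{-5/2}\right)\ge0 .
\]
Thus the third differences of $g$ are nonnegative, which is (G1).

For $k\le\ell$, put $y=\ell/k$ and $w=\log(en/\ell)$. We have $\psi(w+\log y)\le\psi(w)+(2\log y)^{1/2}$ and $\psi(w)\ge\delta$. Hence
\[
\frac{g(k)}{g(\ell)}\le y^{-1/2}\left\{1+\frac{(2\log y)^{1/2}}{\delta}\right\}.
\]
The right side decreases to zero on $y\ge e$, which gives (G2). For $\delta=2^{1/2}$ and $y=64$ it is less than $0.39$.
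\end{proof}

\subsection{Proof of Lemma \ref{lem:sweep}}\label{app:sweep}

We use the following standard fact \citep{ST}. By copying search paths, a balanced search tree on at most $m$ keys supports each deletion, or change of a stored record, in $O(\log m)$ time and memory, while all earlier versions remain searchable.

\begin{proof}
Let $d<e$ and $z<z'$. From \eqref{eq:phi},
\[
\phi_d(t,z')\ge\phi_d(t,z)-(z'-z)\max E_d,\qquad
\phi_e(t,z')\le\phi_e(t,z)-(z'-z)\min E_e .
\]
So $\phi_d-\phi_e$ is nondecreasing in $z$. It is also continuous, and therefore
\begin{equation}\label{eq:order}
\phi_d(t,z)\le\phi_e(t,z)\iff z\le z_{de}(t).
\end{equation}

For $d<e<f$, call $e$ \emph{visible} between $d$ and $f$ at time $t$ if $z_{de}(t)<z_{ef}(t)$, and \emph{hidden} otherwise. By \eqref{eq:order}, $e$ is visible exactly when some real $z$ satisfies
\begin{equation}\label{eq:visible}
\phi_e(t,z)<\phi_d(t,z)\quad\text{and}\quad\phi_e(t,z)\le\phi_f(t,z).
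\end{equation}
If $e$ is hidden, then $\phi_e(t,z)\ge\min\{\phi_d(t,z),\phi_f(t,z)\}$ for all $z$.

We claim that visibility at time $t+1$ implies visibility at time $t$. Let $z$ satisfy \eqref{eq:visible} at time $t+1$, and let $x_0\in E_e$ attain $\phi_e(t+1,z)$. Let $v$ be a convex extension of $w_t-w_{t+1}$, and let $\eta$ be a subgradient of $v$ at $x_0$. For every item $a$ and every $x\in E_a$,
\[
h_a(x)+w_t(x)-(z+\eta)x=\{h_a(x)+w_{t+1}(x)-zx\}+\{v(x)-\eta x\}.
\]
The last term is at least $\gamma:=v(x_0)-\eta x_0$, with equality at $x_0$. Hence $\phi_a(t,z+\eta)\ge\phi_a(t+1,z)+\gamma$ for all $a$, with equality for $a=e$. So $z+\eta$ satisfies \eqref{eq:visible} at time $t$, and the claim follows. Once $e$ is hidden between $d$ and $f$, it therefore stays hidden. The first such time can be found by binary search in $O(\log n)$ steps.

Now keep the items in a linked list. Give each interior item a key, equal to the first time at which it is hidden between its current neighbors, or $\infty$ if there is none. Store the keys in a priority queue and set a clock to $1$. While the smallest key is finite, do the following: advance the clock to that key if the key is larger, delete the item, record the clock as its deletion time, and recompute the keys of its two neighbors. There are at most $m$ deletions, each costing $O(\log n)$.

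An item deleted at time $t_0$ is hidden at all $t\ge t_0$ between two items that were in the list just after its deletion. So this deletion does not change the minimum of $\phi_e(t,z)$ over the list, for any $t\ge t_0$ and any $z$. Let $e_1<\dots<e_k$ be the list after all deletions with time at most $t$. By induction on the deletions, it has the same minimum at time $t$ as the full list. All its keys exceed $t$, so its breakpoints increase strictly, which is (ii). If $\zeta_{u-1}<z\le\zeta_u$, then \eqref{eq:order} gives
\[
\phi_{e_1}(t,z)>\dots>\phi_{e_u}(t,z)\le\phi_{e_{u+1}}(t,z)\le\dots\le\phi_{e_k}(t,z),
\]
which is (iii).

Finally, mirror the list in a persistent balanced tree. Each deletion removes one key and changes one successor record. The version for time $t$ is found by binary search among the deletion times. This gives (i) and the stated bounds.
\end{proof}

\section{Proof of Propositions \ref{prop:window}, \ref{prop:partition} and \ref{prop:square}}

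This appendix completes the proof of Theorem~\ref{thm:main}. The first and third subsections apply Lemma~\ref{lem:sweep}, and the second is a counting argument.

\subsection{Proof of Proposition \ref{prop:window}}\label{app:window}

\begin{proof}
Fix a block $J\subset\{1,\dots,n\}$. Apply Lemma~\ref{lem:sweep} with items $j\in J$, times $i=0,\dots,\min J-1$, and
\[
E_j=\{j\},\qquad h_j=-S_j,\qquad w_i(j)=g(j-i).
\]
By (G1), the sequence $w_i(j)-w_{i+1}(j)=g(j-i)-g(j-i-1)$ has nonnegative second differences in $j\in J$. Its piecewise linear extension to $\R$ is therefore convex. The functions $\phi_j(i,\cdot)$ are lines with distinct slopes, so their breakpoints are finite and computable in constant time.

For a given $i$, consider
\[
\Psi(z)=\min_{j\in J}\phi_j(i,z)+S_i+zi=\min_{j\in J}\left[-(j-i)\{b^-(i,j)+z\}\right].
\]
This function is continuous and strictly decreasing, and its zero is $z^*=-\max_{j\in J}b^-(i,j)$. By Lemma~\ref{lem:sweep}(iii), $\Psi(\zeta_u)$ can be evaluated from the item $e_u$ and its successor. One descent of the tree finds the first $u<k$ with $\Psi(\zeta_u)\le0$; if there is none, take $u=k$. Then $\zeta_{u-1}<z^*\le\zeta_u$, so $\max_{j\in J}b^-(i,j)=b^-(i,e_u)$. This maximum is thus available in $O(\log n)$ time.

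The blocks have total size $O(n\log n)$, so building the structure for all of them takes $O(n\log^2n)$ time and memory. We build it also for $-Y$, which exchanges $b^-$ with $-b^+$, and for the reversals of $Y$ and $-Y$, which exchange the two ends of each interval.

For (a), note that
\[
L(r-1,p)=\max\Big\{L(r,p),\ \max_{r\le j\le p}b^-(r-1,j)\Big\},
\]
and that $\{r,\dots,p\}$ is a union of $O(\log n)$ blocks. The other three updates are symmetric.

For (b), we define a procedure $W(s,a,b)$, which returns $\Theta(a,b)$ when $a\le b$ are multiples of $s$. It stores its results in a dictionary and never repeats a computation. Put
\[
a'=2s\lceil a/(2s)\rceil,\qquad b'=2s\lfloor b/(2s)\rfloor,
\]
so that $a'-a$ and $b-b'$ lie in $\{0,s\}$. If $a'<b'$, the procedure calls $W(2s,a',b')$ and makes at most $2s$ extensions. Otherwise $b-a\le2s$, and it makes $b-a$ extensions from $\Theta(a,a)$. A request $(r,p)$ is answered by $W(1,r,p)$.

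The call at scale $s$ that arises from $(r,p)$ has $a=s\lceil r/s\rceil$ and $b=s\lfloor p/s\rfloor$. The square of side $s$ containing $(r,p)$ determines $b$ and leaves at most two values for $a$. By thinness there are at most $2CN/s$ distinct calls at scale $s$, and together they make at most $4CN$ extensions. Summing over the scales gives $O(Cn)$ dictionary entries and accesses, and $O(Cn\log n)$ extensions. Part (a) now gives the bound. No knowledge of later requests was used.
\end{proof}

\subsection{Proof of Proposition \ref{prop:partition}}\label{app:partition}

\begin{proof}
Any two squares are nested or disjoint, and each point of $\mathcal A$ is a good square of side $1$. So the maximal good squares partition $\mathcal A$. Call a square \emph{split} if it meets $\mathcal A$ but is not good. We count the split squares $I\times J$ of side $s$ in three groups.

First, suppose that $I\times J\subset\mathcal A$. Then $0<\min J-\max I<Bs$, so each $I$ allows at most $B$ blocks $J$. This gives at most $BN/s$ squares.

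Second, at most two blocks $J$ meet $\{1,\dots,n\}$ without being contained in it. They account for at most $2N/s$ squares.

In the remaining case, $J\subset\{1,\dots,n\}$ and the square contains both some $(r,p)\in\mathcal A$ and some $(r',p')\notin\mathcal A$. If $r'<\rho(p')$, then
\[
\min I\le\rho(\max J)\quad\text{and}\quad\max I\ge r\ge\rho(\min J).
\]
So $I$ meets $[\rho(\min J),\rho(\max J)]$. For a given $J$, at most $2+\{\rho(\max J)-\rho(\min J)\}/s$ blocks do this. As $\rho$ is nondecreasing with values in $[0,n]$, the sum over $J$ is at most $3N/s$. If instead $r'>\bar\rho(p')$, the same argument with the nondecreasing function $\bar\rho$ gives another $3N/s$.

There are thus at most $(B+8)N/s$ split squares of side $s$. The square of side $N$ contains $(0,0)$ and is not good. Every proper ancestor of a maximal good square is split. Each square has four children, so at most $2(B+8)N/s$ maximal good squares have side $s$.

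Consequently at most $4(B+8)N/s$ maximal good squares have side at least $s$. The corners of all the others lie in split squares of side $s$. The corners are therefore $5(B+8)$-thin.

To list the maximal good squares, start from the square of side $N$ and subdivide each split square. This visits $O(Bn)$ squares. A square lies in $\mathcal A$ exactly when
\[
J\subset\{1,\dots,n\},\qquad\rho(\max J)\le\min I,\qquad\max I\le\bar\rho(\min J).
\]
It meets $\mathcal A$ exactly when some $p\in J\cap\{1,\dots,n\}$ has $\rho(p)\le\max I$ and $\bar\rho(p)\ge\min I$. By monotonicity, binary search decides this in $O(\log n)$ time.
\end{proof}

\subsection{Proof of Proposition \ref{prop:square}}\label{app:square}

We use the bound for Davenport--Schinzel sequences of order two \citep[Chapter~1]{SA}. A sequence on $s$ symbols with no two equal neighbors, and with no subsequence $a,b,a,b$ for $a\ne b$, has length at most $2s-1$.

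\begin{proof}
For $r\in I$, let $D_r=\Theta(r,j_*)$ and
\[
Q_r(\theta)=F(r)+(j_*-r)\theta^2-2\theta(S_{j_*}-S_r).
\]
The $D_r$ are nonempty compact intervals, and $D_r\subset D_{r'}$ for $r<r'$. On $D_{i_*}$ define $G(\theta)=\min\{Q_r(\theta):r\in I,\ \theta\in D_r\}$. By Lemma~\ref{lem:sep}, the value required for $p$ is
\begin{equation}\label{eq:query}
\min_{\theta\in D_{i_*}\cap\,\Theta(i_*,p)}\left\{G(\theta)+(p-j_*)\theta^2-2\theta(S_p-S_{j_*})\right\}.
\end{equation}

We first compute $G$. Label each $\theta\in D_{i_*}$ with the largest $r$ that attains $G(\theta)$. For $r<r'$, the difference $Q_r-Q_{r'}$ is convex. Hence $\{\theta\in D_r:Q_r(\theta)<Q_{r'}(\theta)\}$ is an interval. Since $D_r\subset D_{r'}$, this interval contains every point labeled $r$ and no point labeled $r'$. The labels, read from left to right, thus have no subsequence $r,r',r$, and so no alternation of length four. It follows that $D_{i_*}$ consists of at most $2s-1$ maximal intervals of constant label, some of which may be points.

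The same bound holds for every subset of $I$. Two such envelopes can be merged in time linear in their sizes, by solving one quadratic equation between consecutive endpoints and comparing the values at the endpoints. Recursive halving of $I$ therefore computes $G$ and its labels in $O(s\log n)$ time.

Let $E_1,\dots,E_m$ be the closures of the intervals of constant label, from left to right, and put $h_e=Q_{r(e)}$, where $r(e)$ is the label. Since $D_{r(e)}$ is closed, it contains $E_e$. Thus $h_e\ge G$ on $E_e$, and every $\theta\in D_{i_*}$ lies in some $E_e$ with $h_e(\theta)=G(\theta)$. So \eqref{eq:query} equals
\[
\min_e\ \min_{\theta\in E_e\cap\,\Theta(i_*,p)}\{h_e(\theta)+w_t(\theta)-z\theta\},
\]
where
\[
w_t(\theta)=(s-t)\theta^2,\qquad t=s-(p-j_*)\in\{1,\dots,s\},\qquad z=2(S_p-S_{j_*}).
\]

The difference $w_t-w_{t+1}=\theta^2$ is convex. Each $h_e+w_t$ is a strictly convex quadratic, so $\phi_e(t,\cdot)$ has at most three explicit pieces, each of degree at most two. A breakpoint is therefore computable in constant time, and Lemma~\ref{lem:sweep} applies to every consecutive range of the $E_e$. Arrange the $E_e$ as the leaves of a balanced binary tree, and build the structure of the lemma at each node. This takes $O(s\log^2n)$ time and memory.

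For a given $p$, the $E_e$ contained in $\Theta(i_*,p)$ form a consecutive range, which is found by binary search. This range is a union of $O(\log n)$ nodes, and each node is searched in $O(\log n)$ time. At most two further $E_e$ meet $\Theta(i_*,p)$, one at each end, and we minimize over these directly. The best item gives the value of \eqref{eq:query}, a minimizing $r=r(e)$ and a level $\theta$.

For this $r$, the level $\theta$ minimizes a strictly convex quadratic over $\Theta(r,j_*)\cap\Theta(i_*,p)$. By the proof of Lemma~\ref{lem:sep}, it lies in $\Theta(r,p)$. The $s$ values of $p$ take $O(s\log^2n)$ time in total.
\end{proof}

\section{Supplement to Section \ref{sec:further}}\label{app:further}

\subsection{Proof of Theorem \ref{thm:conf}}

\begin{proof}
Compute $\rho$, $\hat K$ and the $R_k$ as in Section~\ref{sec:method}, which does not use the second part of (G2).

For (a), the segment $(r,p]$ is minimal infeasible exactly when it is infeasible while $(r+1,p]$ and $(r,p-1]$ are feasible. These segments are therefore $(\rho(p)-1,p]$ for those $p\ge2$ with $\rho(p)>\rho(p-1)$.

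For (b), let $A_k$ be the smallest $\tau$ such that $(\tau,n]$ can be partitioned into at most $\hat K+1-k$ feasible segments. Every larger $\tau\le n$ has the same property. Since $\rho$ is nondecreasing,
\[
A_{\hat K+1}=n,\qquad A_k=\rho(A_{k+1})\quad(0\le k\le\hat K).
\]
Also $R_{k-1}<A_k$ for $1\le k\le\hat K+1$, as otherwise $\hat K$ feasible segments would partition $(0,n]$. The $k$th changepoint of any fit in $\mathcal C$ lies in $[A_k,R_k]$. Conversely, take an integer $\tau\in[A_k,R_k]$. Then $(0,\tau]$ and $(\tau,n]$ have feasible partitions into at most $k$ and at most $\hat K+1-k$ segments. Minimality of $\hat K$ forces equality in both counts. So the set in (b) consists of the integers in $[A_k,R_k]$.

For (c), the same argument shows that $(r,p]$ is the $k$th segment of a fit in $\mathcal C$ exactly when it is feasible, $r\in[A_{k-1},R_{k-1}]$ and $p\in[A_k,R_k]$. Its level can then be any point of $\Theta(r,p)$. A segment with endpoints in these ranges can contain $t$ exactly when $A_{k-1}<t\le R_k$. In that case there is a smallest such segment, and its set of levels contains those of all the others. Hence
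\[
\{\mu_t:\mu\in\mathcal C\}=\bigcup_{k:\,A_{k-1}<t\le R_k}\Theta\big(\min\{t-1,R_{k-1}\},\ \max\{t,A_k\}\big).
\]
Since $R_k<A_{k+1}$, at most two values of $k$ occur for each $t$. Ordered by $k$ and then by $t$, these at most $2n$ requests form a chain. Proposition~\ref{prop:window}(b) answers them in $O(n\log^3n)$ time.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fdrseg}}

\begin{proof}
Segments of length one or two are treated directly. Fix $m\ge3$. By Lemma~\ref{lem:g} with $m$ in place of $n$, the second differences of $g_m$ are nondecreasing. Extend $g_m$ to $\{1,\dots,n\}$ by holding its last second difference constant. The extension satisfies (G1), and it does not change the constraints of a segment of length $m$. It may take negative values, which Proposition~\ref{prop:window} allows.

The pairs $(r,r+m)$ form a chain. So the permitted levels of all segments of length $m$, and hence their feasibility and cost, are found in $O(n\log^3n)$ time. Doing this for every $m$ takes $O(n^2\log^3n)$ time.

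Form the directed acyclic graph on $\{0,\dots,n\}$ with an edge $r\to p$ for each feasible segment, weighted by the pair $(1,\text{cost})$. Single points are feasible because $g_1(1)\ge0$, so there is a path from $0$ to $n$. A lexicographically shortest such path gives FDRSeg, and it is found in $O(n^2)$ time.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hard}}

\begin{proof}
After dividing by a positive constant, we may assume that $|x_i|,|y_j|\le1$ and $|z_k|\le2$. Let $n=2m-1$ and $g(\ell)=6\ell+4+z_{\ell+1}$. Define the data through their partial sums,
\[
S_u=\begin{cases}
6u+x_m-x_{m-u},&0\le u\le m-1,\\
6u+x_m+4+y_{u-m+1},&m\le u\le n.
\end{cases}
\]
Since $6\ell+2\le g(\ell)\le12\ell$, condition (G2) holds with $B=4$. For $u<v$ and $\ell=v-u$, we have $|S_v-S_u-6\ell|\le6\le g(\ell)$. So $6\in\Theta(0,n)$ and $\hat K=0$, and the lower limit of the band is $L(0,n)$.

Now $L(0,n)\le0$ exactly when $S_v-S_u\le g(v-u)$ for all $u<v$. If $u$ and $v$ are both less than $m$, or both at least $m$, this holds because $S_v-S_u\le6\ell+2$. Otherwise write $u=m-i$ and $v=m-1+j$ with $1\le i,j\le m$. Then $\ell=i+j-1$ and
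\[
S_v-S_u-g(\ell)=x_i+y_j-z_{i+j}.
\]
Hence $L(0,n)\le0$ is equivalent to \eqref{eq:conv}.
\end{proof}

\end{document}
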